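# A short proof of Ogihara's limit theorem for misspecified diffusions with noisy, nonsynchronous observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogihara introduced a bias-corrected quasi-likelihood estimator for a misspecified volatility model. He showed that it converges at the rate $N^{-1/4}$ and is asymptotically mixed normal around a random limit. We give a short, self-contained proof under weaker hypotheses. The inverse noise covariance is a Brownian bridge kernel evaluated along the counting function of the sampling times, so one resolvent identity gives every trace that is needed. We also make two necessary corrections to the original statement.

## 1. Known results and what is new

Gloter and Jacod [GJ] introduced a blockwise Gaussian quasi-likelihood for noisy equidistant data. Ogihara [O18] extended it to two nonsynchronously observed components in a correctly specified model. In [O] he treated misspecified models in any dimension. His main results are the optimal rate (Theorem 3.2) and the asymptotic mixed normality (Theorem 3.4) of a bias-corrected estimator.

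The proof in [O] is the only one I know. It expands the inverse covariance matrix in a series indexed by paths, and evaluates each term using the trace and moment lemmas of [O18, §§4–5]. To handle the random limit, it uses a second series expansion, a limit theorem for random series, and an approximation of the model by separable ones.

The proof below uses no lemma of [O] or [O18] and none of these expansions. It has three parts.

1. A resolvent identity computes all the traces (Lemma 1).
2. Second-moment bounds for quadratic forms give an expansion of the contrast, uniformly in the parameter (Proposition 5).
3. The martingale term of the score is equicontinuous. A central limit theorem at fixed parameters (Lemma 6) therefore extends to the random limit.

Lemma 1 is the main new ingredient. Comparison with a continuous-time model in a sine basis is an idea from the spectral approach of [R, BHMR, H], which concerns other estimators. Lemma 6 adapts the exponential martingale argument for stable convergence (cf. [J]). The equicontinuity step is standard for Z-estimators.

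Several hypotheses of [O] turn out to be unnecessary:

- the diagonal dominance condition in [A1].2, which is restrictive in dimension three and above;
- the lower bound on sampling spacings, which excludes Poisson sampling;
- the requirement of more than $N^{3/7}$ blocks, where the exponent $1/3$ suffices;
- the second Itô decomposition of the volatility, and price noise moments beyond the eighth.

The other two theorems of [O] follow in a few lines.

**Two corrections.** Theorems 3.2 and 3.4 are false as literally printed, because the noise in the covariate is not assumed to be centred. I prove them with the resulting bias term made explicit; it vanishes for conditionally centred noise. In addition, one term in the printed asymptotic variance lacks a factor 2. Section 8 proves both points. These remarks refer to the arXiv text of December 2019.

## 2. Setting and results

### The model

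On $(\Omega,\mathcal F,(\mathcal F_t),P)$, let
$$dY_t=\mu_t\,dt+b_t\,dW_t\in\mathbb R^\gamma,\qquad C_t=b_tb_t^\top,\qquad 0\le t\le T.$$
Let $X$ be an adapted càdlàg covariate with values in an open set $\mathcal O$. The possibly wrong model for $C_t$ is a positive definite matrix $\Sigma(t,X_t,\sigma)$, $\sigma\in\bar\Lambda$. Here $\Lambda\subset\mathbb R^d$ is bounded and open, and satisfies Sobolev's inequality $\sup|y|\le c\|y\|_{W^{1,p}(\Lambda)}$ for $p>d$.

At stage $n$, each component of $Y$ and $X$ is observed at its own times, with additive noise $\epsilon$ and $\eta$ respectively. Let $\Pi$ be the σ-field generated by all sampling times. The σ-fields $\mathcal F_T$, $\Pi$ and the individual variables $\epsilon$, over all stages, are independent. The noise of $Y^j$ is centred with variance $v_j^*>0$.

Let $\mathcal G_t$ be generated by $\mathcal F_t$, $\Pi$ and the variables $\epsilon$ attached to times before $t$. Each $\eta$ attached to a time before $t$ is $\mathcal G_t$-measurable.

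Let $N=N_n\to\infty$ be the sampling frequency ($b_n$ in [O]). Divide $[0,T)$ into $\ell$ blocks $[s_{m-1},s_m)$ of length $h=T/\ell$, where
$$N^{1/3+\tau}\le\ell\le N^{1/2-\tau}\quad\text{for some }\tau>0.$$
Put $\lambda=h\sqrt N$ and $E_m=E[\,\cdot\mid\mathcal G_{s_{m-1}}]$. Then
$$\lambda\to\infty,\qquad \lambda=o(\ell),\qquad \ell\lambda=T\sqrt N,\qquad Nh^3\to0 .$$

Let $\hat X_m$ and $\bar\eta_m$ be the componentwise averages over block $m$ of the observed covariate and of its noise. Set $\Sigma_m(\sigma)=\Sigma(s_{m-1},\hat X_{m-1},\sigma)$. Let $n_{m,j}(t)$, $0\le t<h$, count the observations of $Y^j$ in $[s_{m-1},s_{m-1}+t]$.

### Hypotheses

Conditions on $\Sigma$ are on $[0,T]\times\mathcal O\times\bar\Lambda$. Local Lipschitz bounds are uniform in the remaining variables.

**(H1)** The drift $\mu$ is progressive with bounded paths. The process $b$ is an Itô process whose coefficients are bounded in $L^4$. The variables $\epsilon$ are bounded in $L^8$. An estimator $\hat v=v^*+O_p(N^{-1/2})$ is given.

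**(H2)** $\Sigma$ and $\partial_\sigma\Sigma$ are continuous, and locally Lipschitz in $(t,x)$. Also
$$E|X_t-X_s|^2\le c|t-s|,\qquad \max_mE[|\bar\eta_m|^2\mid\Pi]=O_p(h).$$
With probability arbitrarily close to one for large $n$, all $\hat X_m$ are defined and lie, together with the path of $X$, in a fixed compact subset of $\mathcal O$.

**(H3)** There are positive continuous processes $a^j$ and a constant $\kappa>0$ such that
$$\Delta:=1+\max_{m,j}\sup_{t<h}|n_{m,j}(t)-Na^j_{s_{m-1}}t|=O_p(N^{1/2-\kappa}).$$

**(H4)** $\partial_x\Sigma$ and $\partial_\sigma\partial_x\Sigma$ are continuous, and locally Lipschitz in $x$. Also $\|E[X_t-X_s\mid\mathcal F_s]\|_{L^2}\le c(t-s)$. The paths of $a$ are Lipschitz, and $\Delta=O_p(N^\delta\sqrt{Nh})$ for every $\delta>0$.

**(H5)** $\partial^2_\sigma\Sigma$ is continuous, and locally Lipschitz in $(t,x)$.

Section 8 derives these from the hypotheses of [O]. As a limit of normalised counts, $a$ may be taken $\Pi$-measurable.

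### The estimators

We often drop the block index and identify a block with $[0,h)$. Let $I_{j,1},\dots,I_{j,k_j}$ be the intervals between successive observations of $Y^j$ in the block. Let $Z$ be the vector of all observed increments over these intervals. Define
$$J:L^2([0,h);\mathbb R^\gamma)\to\mathbb R^{k_1+\dots+k_\gamma},\qquad (Jy)_{j,i}=\int_{I_{j,i}}y^j\,dt .$$
Let $\nabla=\operatorname{diag}(\nabla_j)$, where $\nabla_j$ is the $k_j\times(k_j+1)$ difference matrix. With $J(dY)$ denoting the increments of $Y$, we have $Z=J(dY)+\nabla\epsilon$. The model covariance is
$$S(B,v)=JBJ^*+M_v,\qquad M_v=\operatorname{diag}(v_j\nabla_j\nabla_j^\top).$$

Let $g\not\equiv0$ be a pre-averaging weight as in [JLMPV]: continuous on $[0,1]$, with piecewise Lipschitz derivative and $g(0)=g(1)=0$. Put $\Psi_1=\int g^2$ and $\Psi_2=\int g'^2$. Let $u$ be the matrix with $\gamma$ columns and entries $u_{(j,i),j'}=\delta_{jj'}(h\Psi_1)^{-1/2}g(i/(k_j+1))$. Set
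$$\hat C_m(v)=u^\top ZZ^\top u-\operatorname{diag}\Big(\frac{v_j\Psi_2}{h\Psi_1k_j}\Big),\qquad \hat\alpha_m=\operatorname{diag}\Big(\frac{k_j}{Nh\hat v_j}\Big),\qquad \alpha_t=\operatorname{diag}\Big(\frac{a^j_t}{v_j^*}\Big).$$

For positive diagonal $\alpha$ and positive definite $B$, define
$$R(\omega)=(\omega^2\alpha^{-1}+B)^{-1},\qquad \phi(\alpha,B)=\frac1\pi\int_0^\infty R\,d\omega=\tfrac12\alpha^{1/2}(\alpha^{1/2}B\alpha^{1/2})^{-1/2}\alpha^{1/2},$$
$$f(\alpha,B,C)=\tfrac12\operatorname{tr}\big(\phi(\alpha,B)(B+C)\big).$$
With $S=S(\Sigma_m(\sigma),\hat v)$ and sums over $2\le m\le\ell$, the three contrasts of [O] are
$$H_n=-\tfrac12\sum\big(Z^\top S^{-1}Z+\log\det S\big),\qquad \dot H_n=-h\sum f\big(\hat\alpha_m,\Sigma_m(\sigma),\hat C_m(\hat v)\big),$$
$$\check H_n=-\tfrac12\sum\operatorname{tr}\Big(S^{-1}\big\{ZZ^\top-S(\hat C_m(\hat v),\hat v)\big\}\Big)+\sqrt N\,\dot H_n .$$
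The last is Ogihara's $H_n+\frac12\sum G_m$ after the determinants cancel. Let $\hat\sigma_n,\dot\sigma_n,\check\sigma_n$ be the respective maximisers over $\bar\Lambda$.

### Results

Put $G_t(x,C,\sigma)=f(\alpha_t,\Sigma(t,x,\sigma),C)$ and
$$D(\sigma)=\int_0^TG_t(X_t,C_t,\sigma)\,dt,\qquad \beta_n(\sigma)=h\sum_{m=1}^{\ell-1}\partial_xG_{s_{m-1}}(X_{s_{m-1}},C_{s_{m-1}},\sigma)\cdot E_m\bar\eta_m .$$
Up to a term free of $\sigma$, $D$ is the divergence of [O]. Define the symmetric matrix $\Gamma_1(\sigma)$ by
$$w^\top\Gamma_1(\sigma)w=\frac1{2\pi}\int_0^T\!\!\int_0^\infty\operatorname{tr}\Big[\big\{\dot B\,(R+R(C_t-B)R)\big\}^2\Big]d\omega\,dt,\tag{1}$$
where $\alpha=\alpha_t$, $B=\Sigma(t,X_t,\sigma)$ and $\dot B=w\cdot\partial_\sigma\Sigma(t,X_t,\sigma)$.

**Main Theorem.** *Assume (H1)–(H4).*

*(i) We have $D(\check\sigma_n)-\min D\le2\sup|\beta_n|+O_p(N^{-1/4})$.*

*(ii) Assume also (H5), that $\check\sigma_n\to\sigma_*$ in probability for a random $\sigma_*\in\Lambda$, and that $\Gamma_2=\partial^2D(\sigma_*)$ is almost surely positive definite. Then, $\mathcal F$-stably,*
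$$N^{1/4}\big\{(\Gamma_2+o_p(1))(\check\sigma_n-\sigma_*)+\partial\beta_n(\sigma_*)\big\}\to\Gamma_1(\sigma_*)^{1/2}\mathcal N,$$
*where $\mathcal N$ is standard normal in $\mathbb R^d$ and independent of $\mathcal F$.*

*In particular, suppose that $h\sum_m|E_m\bar\eta_m|=o_p(N^{-1/4})$. Then $N^{1/4}(D(\check\sigma_n)-\min D)$ is tight, and in case (ii)*
$$N^{1/4}(\check\sigma_n-\sigma_*)\to\Gamma_2^{-1}\Gamma_1(\sigma_*)^{1/2}\mathcal N\quad\text{stably.}$$

The last condition holds, for example, if $\eta=0$, if $\eta$ is conditionally centred, or if $X=Y$ with the same observations.

**Complement** ([O, Theorems 3.1 and 3.3]). *Under (H1)–(H3), $D(\hat\sigma_n)\to\min D$ in probability. Under (H1)–(H4), $D(\dot\sigma_n)-\min D=O_p(\ell^{-1/2})$.*

### Localisation

It suffices to argue outside events of arbitrarily small probability. Truncate $\mu$ and stop $b$, setting $b=0$ if $|b_0|$ is large, so that both are bounded. By Itô's formula,
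$$\|b_t-b_s\|_{L^4}\le c\sqrt{t-s},\qquad \|E[C_t-C_s\mid\mathcal G_s]\|_{L^2}\le c(t-s).\tag{2}$$
Replace $\Sigma$ by $\chi(x)\Sigma+(1-\chi(x))I$, with a cutoff $\chi\in C_c^\infty(\mathcal O)$. Its values now lie in a compact convex set $\mathcal K$ of positive definite matrices, and its local bounds are global.

Finally, restrict to an event $\Omega_n\in\Pi$ on which $a$, $1/a$ and, under (H4), the Lipschitz constant of $a$ are bounded. We also require that the bounds on $\Delta$ and $E[|\bar\eta_m|^2\mid\Pi]$ hold there with deterministic constants. Unless stated otherwise, moments are conditional on $\Pi$ and taken on $\Omega_n$. Constants do not depend on $n$ or $m$.

Put $\rho=\Delta/(Nh)$. Then $\rho\to0$ and $k_j\asymp Nh$. Under (H4),
$$\rho=o(N^{-1/4}),\qquad h\Delta=O(N^{-\tau}).\tag{3}$$

## 3. The trace lemma

Write $\|\cdot\|_q$ for Schatten norms, and put $F=F(B,v)=J^*S(B,v)^{-1}J$.

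**Lemma 1.** *Fix $r\ge1$ and $2\le q<\infty$, and take $\alpha=\operatorname{diag}(a^j_{s_{m-1}}/v_j)$ in $R$. Locally uniformly in $B>0$, $v>0$ and $\gamma\times\gamma$ matrices $P_i$,*
$$\operatorname{tr}(FP_1\cdots FP_r)=\frac\lambda\pi\int_0^\infty\operatorname{tr}(RP_1\cdots RP_r)\,d\omega+O(1+h\Delta\lambda^{2/q}).$$
*For large $q$, the error is $o(\lambda)$ under (H3) and $O(1)$ under (H4).*

*Proof.* The matrix $\nabla_j\nabla_j^\top$ is the discrete Dirichlet Laplacian. Its inverse has entries $i\wedge i'-ii'/(k_j+1)$, an expression that vanishes when an index is $0$ or $k_j+1$. Since $n_j=i$ on $I_{j,i}$, the operator $K=J^*M_v^{-1}J$ acts on component $j$ with kernel
$$K_j(s,t)=\frac1{v_j}\Big(n_j(s\wedge t)-\frac{n_j(s)n_j(t)}{k_j+1}\Big).$$
We compare it with the operator $K^0$ with kernels
$$K_j^0(s,t)=\frac{Na^j}{v_j}\Big(s\wedge t-\frac{st}h\Big).$$

Direct multiplication gives $(1+KB)J^*S^{-1}=J^*M_v^{-1}$. Hence
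$$F=(1+KB)^{-1}K,\qquad 1-FB=(1+KB)^{-1},\qquad J^*S^{-1}=(1-FB)J^*M_v^{-1}.\tag{4}$$
The operator $(1+KB)^{-1}=B^{-1/2}(1+B^{1/2}KB^{1/2})^{-1}B^{1/2}$ is uniformly bounded, and therefore so is $F$. Also $0\le F\le K$ and $\operatorname{tr}K\le c\lambda^2$. Thus $\|F\|_q\le c\lambda^{2/q}$. The same bounds hold for $F^0=(1+K^0B)^{-1}K^0$.

*The main term.* On the mode $\sin(\pi it/h)\mathbb R^\gamma$, the operator $K^0$ acts as $\alpha(\lambda/\pi i)^2$. So $F^0$ acts as $R(\pi i/\lambda)$. The trace with $F^0$ in place of $F$ is therefore a Riemann sum of mesh $\pi/\lambda$. The integrand has bounded variation, so the sum equals the asserted main term up to $O(1)$.

*The perturbation.* Let $K'=K-K^0$ and $e(t)=n_j(t)-Na^jt$, so that $|e|\le\Delta$. Then $v_jK'_j(s,t)$ is $e(s\wedge t)$ plus a kernel of rank at most two. The latter is bounded by $c\Delta$, because $xy/z$ is Lipschitz on $0\le x,y\le z$. Its trace norm is thus $O(h\Delta)$.

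The kernel $e(s\wedge t)$ represents $\mathsf Ve+e\mathsf V^*$, where $\mathsf Vy(t)=\int_0^ty$. The singular values of $\mathsf V$ are $h/(\pi(i-\frac12))$. With $q'=q/(q-1)>1$, it follows that
$$\|K'\|_{q'}\le ch\Delta .$$
Integrating the kernels along the diagonal also gives $|\operatorname{tr}(K'P_1)|\le ch\Delta$.

Now use the resolvent identity
$$F-F^0=(1-FB)K'(1-BF^0)=K'-FBK'-(1-FB)K'BF^0,$$
and replace the factors $F$ by $F^0$ one at a time. Apart from $\operatorname{tr}(K'P_1)$ when $r=1$, each error term is the trace of a product of $K'$, a factor $F$ or $F^0$, and bounded operators. By Hölder's inequality it is $O(h\Delta\lambda^{2/q})$.

The last assertion follows from $h\Delta\le c\lambda N^{-\kappa}$ and from (3). ∎

## 4. Quadratic forms

Let $S_0=S(I,v^*)$ and $[A]_q=\|S_0^{1/2}AS_0^{1/2}\|_q$. Consider a $\Pi$-measurable family of symmetric matrices depending smoothly on $B$ or on $(B,v)$. We say that it has **size $L$** if it and each of its derivatives satisfy $[\,\cdot\,]_\infty\le c$ and $[\,\cdot\,]_1\le cL$, locally uniformly. Then also $[\,\cdot\,]_2^2\le cL$.

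Write $C_m=C_{s_{m-1}}$ and $S^\dagger=S(C_m,v^*)$.

**Lemma 2.** *The family $\mathsf A(B,v)=S(B,v)^{-1}-S(I,v)^{-1}$ has size $\lambda$. If $P(B)$ is symmetric, $\Pi$-measurable and $O(1)$ with each of its derivatives, then $uP(B)u^\top$ has size $1$. Moreover,*
$$\hat C_m(v^*)-C_m=u^\top(ZZ^\top-S^\dagger)u+O(\rho).\tag{5}$$

*Proof.* We have $\mathsf A=S(B,v)^{-1}J(I-B)J^*S(I,v)^{-1}$. The matrix $S(B,v)$ is linear in $(B,v)$ and comparable to $S_0$. So $S_0^{1/2}S(B,v)^{-1}S_0^{1/2}$ and its derivatives are bounded. Also $\|S_0^{-1/2}J\|_\infty\le1$, and Lemma 1 gives $\|S_0^{-1/2}J\|_2^2=\operatorname{tr}F(I,v^*)=O(\lambda)$. This proves the first claim.

For the $j$th column $u_j$, the only nonzero component of $J^*u_j$ is
$$(h\Psi_1)^{-1/2}g\big(n_j(t)/(k_j+1)\big)=(h\Psi_1)^{-1/2}\big(g(t/h)+O(\rho)\big).$$
Thus $u^\top JCJ^*u=C+O(\rho)$ for bounded $C$. Further, $u^\top M_vu$ is diagonal with entries $v_j(h\Psi_1)^{-1}(\Psi_2/k_j+O(k_j^{-2}))$. Since $hk_j\asymp\lambda^2$ and $1/k_j=O(\rho)$, we get (5). We also get $u^\top S_0u=O(1)$, which proves the second claim. ∎

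Freeze the volatility by setting $Z^0=J(b_{s_{m-1}}dW)+\nabla\epsilon$. Define
$$Q_m[A]=Z^\top AZ-\operatorname{tr}(AS^\dagger),\qquad Q_m^0[A]=Z^{0\top}AZ^0-\operatorname{tr}(AS^\dagger).$$
For $m\ge2$, let $w_m^2=E\int_{s_{m-1}}^{s_m}|\mu_t-\mu_{t-h}|^2dt$. Continuity of translation in $L^2$ and dominated convergence give $\sum w_m^2\to0$.

**Lemma 3.** *For symmetric $\mathcal G_{s_{m-1}}$-measurable $A$, we have $E_mQ^0_m[A]=0$, $E_mQ_m^0[A]^4\le c[A]_1^4$, and*
$$E_mQ_m^0[A]^2=2\operatorname{tr}\big((AS^\dagger)^2\big)+\sum_ic_{4,i}(\nabla^\top A\nabla)_{ii}^2\le c[A]_2^2,\tag{6}$$
*where the $c_{4,i}$ are the fourth cumulants of the noise. For $\Pi$-measurable $A$,*
$$\|(Q_m-Q_m^0)[A]\|_{L^2}\le c\sqrt h\,[A]_1,\qquad \|E_mQ_m[A]\|_{L^2}\le ch[A]_1+cw_m[A]_2 .\tag{7}$$

*Proof.* Conditionally, $Z^0$ is a linear image of independent centred variables, and its covariance is $S^\dagger$. This gives the zero mean and the usual variance formula (6). The inequality in (6) holds because $S^\dagger$ and $\nabla\nabla^\top$ are at most $cS_0$.

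Diagonalise $A=\sum\theta_ix_ix_i^\top$ with $x_i^\top S_0x_i=1$ and $\sum|\theta_i|=[A]_1$. Then $\|J^*x_i\|\le1$ and $|\nabla^\top x_i|\le c$. The Burkholder–Davis–Gundy and Minkowski inequalities, with (2), give
$$E_m|x_i^\top Z^0|^8\le c,\qquad |x_i^\top J\mu|\le c\sqrt h,\qquad \|x_i^\top(Z-Z^0)\|_{L^4}\le c\sqrt h .$$
Summing with weights $|\theta_i|$ proves the fourth-moment bound and the first bound in (7).

For the second, put $Z^c=Z-J\mu$. By Itô's isometry,
$$E_mQ_m[A]=\sum_i\theta_i\int(J^*x_i)^\top(E_mC_t-C_m)(J^*x_i)\,dt+E_m\big[(J\mu)^\top AJ\mu\big]+2E_m\langle J^*AZ^c,\mu\rangle .$$
The first two terms are $O(h[A]_1)$ in $L^2$. In the third we may replace $\mu_t$ by $\mu_t-\mu_{t-h}$, because $\mu_{t-h}$ is $\mathcal G_{s_{m-1}}$-measurable and $E_mZ^c=0$. Since $JJ^*$ and $E_m[Z^cZ^{c\top}]$ are at most $cS_0$, we have $E_m\|J^*AZ^c\|^2\le c[A]_2^2$. The Cauchy–Schwarz inequality finishes the proof. ∎

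### Uniformity in the parameter

Let $\nu=2$ if (H5) is assumed, and $\nu=1$ otherwise. Put $\mathbb B=W^{\nu,p}(\Lambda)$ with $p>\max(d,2)$. From now on, **uniformly** means uniformly in $\sigma$, together with first derivatives if $\nu=2$. A bound in $\mathbb B$ is uniform in this sense.

We use two standard facts.

**(U1)** If a smooth random function of finitely many variables and each of its derivatives are locally uniformly $O(\delta)$ in $L^2$, then so is its $C^2$ norm on a compact set. This is the embedding $W^{r,2}\subset C^2$ for large $r$, combined with Fubini's theorem.

**(U2)** Martingale differences $\xi_m$ with values in an $L^p$ space, $p\ge2$, satisfy $E\|\sum\xi_m\|^2\le(p-1)\sum E\|\xi_m\|^2$ [P, Propositions 2.1 and 2.5]. This applies to $\mathbb B$, which is a closed subspace of an $L^p$ space.

**Lemma 4.** *If $A_m(B)$ has size $L\le\lambda$, then in $\mathbb B$*
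$$\sum_mQ_m^0[A_m(\Sigma_m)]=O_p(\sqrt{\ell L}),\qquad\sum_m(Q_m-Q_m^0)[A_m(\Sigma_m)]=o_p(\sqrt{\ell L}).$$

*Proof.* The function $\Sigma_m$ is $\mathcal G_{s_{m-1}}$-measurable, and $\|y\circ\Sigma_m\|_{\mathbb B}\le c\|y\|_{C^2(\mathcal K)}$ for smooth $y$. Both forms are linear in $A$. So (U1) turns the $L^2$ bounds of Lemma 3 into the same bounds for the $\mathbb B$ norm of each summand.

The first claim now follows from (U2) and (6). In the second sum, the martingale part is $O_p(L\sqrt{\ell h})=O_p(L)$ by (U2) and (7). The compensator has $L^2$ norm at most
$$c\sum_m(hL+w_m\sqrt L)=O(L)+o(\sqrt{\ell L}).$$
Finally, $L=o(\ell)$. ∎

## 5. Expansion of the contrast

Write $c_n$ for any random term free of $\sigma$. Set
$$\mathbb M_n(\sigma)=-\tfrac12N^{-1/4}\sum_mQ^0_m[\mathsf A(\Sigma_m(\sigma),v^*)].$$
By Lemmas 2 and 4, $\|\mathbb M_n\|_{\mathbb B}=O_p(1)$.

**Proposition 5.** *Under (H1)–(H4), $\beta_n=O_p(\sqrt h)$ in $W^{\nu,\infty}(\Lambda)$, and uniformly*
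$$\check H_n=c_n-\sqrt N\,(D+\beta_n)+N^{1/4}\big(\mathbb M_n+o_p(1)\big).\tag{8}$$

*Proof.* **Step 1: nuisance parameters.** We have $\check H_n=c_n+\sum_m\psi_m(\Sigma_m,\hat v,\hat\alpha_m)$, where
$$\psi_m(B,v,\alpha)=-\tfrac12\operatorname{tr}\Big(\mathsf A(B,v)\big\{ZZ^\top-S(\hat C_m(v),v)\big\}\Big)-\lambda f(\alpha,B,\hat C_m(v)).$$
By Lemmas 2 and 3, $\hat C_m$ is $O(1)$ in $L^2$, and $\psi_m$ and each of its derivatives are $O(\lambda)$ in $L^2$. By (U1) and (3), replacing $(\hat v,\hat\alpha_m)$ by $(v^*,\alpha_{s_{m-1}})$ costs uniformly
$$O_p\big(\ell\lambda(N^{-1/2}+\rho)\big)=o_p(N^{1/4}).$$
We make this replacement and drop these two arguments.

**Step 2: the bias correction.** Define a symmetric matrix $\Phi(B)$ by
$$\operatorname{tr}(\Phi P)=\operatorname{tr}(FP)-\lambda\operatorname{tr}(\phi P)\qquad\text{for symmetric }P.$$
Both $S(C)$ and $f(B,C)$ are affine in $C$. So, up to a term free of $B$,
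$$\psi_m(B)=-\tfrac12Q_m[\mathsf A(B)]+\tfrac12\operatorname{tr}\big(\Phi(B)(\hat C_m-C_m)\big)-\lambda f(B,C_m).\tag{9}$$

Put $B=\Sigma_m$ and sum over $m$. By Lemma 4, the first terms sum to $N^{1/4}(\mathbb M_n+o_p(1))$.

Since $\partial F=-F(\partial B)F$ and $\partial R=-R(\partial B)R$, Lemma 1 shows that $\Phi$ and each of its derivatives are $O(1)$. By (5), the second term of (9) is $\frac12Q_m[u\Phi u^\top]+O(\rho)$. By Lemma 4 with $L=1$, these terms sum to $O_p(\sqrt\ell+\ell\rho)=o_p(N^{1/4})$.

**Step 3: the Riemann sum.** As $h=o(N^{-1/4})$, it remains to show that uniformly
$$h\sum_{m=1}^{\ell-1}G_{s_m}(\hat X_m,C_{s_m},\cdot)=D+\beta_n+O_p(h).\tag{10}$$

Let $\Xi_t=(X_t,C_t)$, and let $G'$ be the gradient of $G$ in $(x,C)$. Both $G$ and $\partial_\sigma G$ are Lipschitz in $t$ and have Lipschitz gradients in $(x,C)$. The $\sigma$-derivatives of $G$ up to order $\nu$ are Lipschitz in $(x,C)$. Taking difference quotients shows that $G'$ is bounded in $W^{\nu,\infty}(\Lambda)$. This gives the bound on $\beta_n$.

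Taylor expansion at $\Xi_{s_{m-1}}$ gives
$$G_{s_m}(\hat X_m,C_{s_m})-\frac1h\int_{s_{m-1}}^{s_m}G_t(\Xi_t)\,dt=G'_{s_{m-1}}(\Xi_{s_{m-1}})\cdot\delta_m+r_m,$$
$$\delta_m=(\hat X_m,C_{s_m})-\frac1h\int_{s_{m-1}}^{s_m}\Xi_t\,dt .$$
By (H2), (H4) and (2), the uniform norm of $r_m$ is $O(h)$ in $L^1$, and
$$\|\delta_m\|_{L^2}\le c\sqrt h,\qquad\|E_m\delta_m-(E_m\bar\eta_m,0)\|_{L^2}\le ch .$$
Multiply by $h$ and sum. By (U2), the terms $\delta_m-E_m\delta_m$ contribute $O_p(h\sqrt{\ell h})=O_p(h)$. The terms $E_m\delta_m$ contribute $\beta_n+O_p(h)$. The remainders and the omitted last block contribute $O_p(h)$. This proves (10). ∎

## 6. The score at a fixed parameter

**Lemma 6.** *Under (H1)–(H4), for each fixed $\sigma\in\Lambda$, $\partial\mathbb M_n(\sigma)\to\Gamma_1(\sigma)^{1/2}\mathcal N$ $\mathcal F$-stably.*

*Proof.* Fix $w\in\mathbb R^d$. Put $B=\Sigma_m(\sigma)$, $\dot B=w\cdot\partial\Sigma_m(\sigma)$ and $S=S(B,v^*)$. Then $w\cdot\partial\mathbb M_n(\sigma)=\sum\xi_m$, where
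$$\xi_m=\tfrac12N^{-1/4}Q_m^0[A],\qquad A=S^{-1}J\dot BJ^*S^{-1}.$$
By Lemmas 2 and 3,
$$V_m:=E_m\xi_m^2\le ch,\qquad\sum E\xi_m^4\le c\ell\lambda^4/N=O(Nh^3)\to0.\tag{11}$$

*The variance.* Since $S^\dagger=S+J(C_m-B)J^*$,
$$\operatorname{tr}\big((AS^\dagger)^2\big)=\operatorname{tr}\Big[\big\{\dot B(F+F(C_m-B)F)\big\}^2\Big].$$
Lemma 1 evaluates this trace up to $O(1)$.

The explicit inverse of $M_v$ shows that $M_v^{-1}\nabla$ has bounded entries. By (4), each column of $J^*S^{-1}\nabla$ has norm $O(\sqrt h)$. So $(\nabla^\top A\nabla)_{ii}=O(h)$, and the cumulant term in (6) is $O(Nh^3)$.

Thus $\sum V_m$ is a Riemann sum for (1), up to $O(\ell/\sqrt N)=o(1)$. By (H2) and (2), it converges in probability to $V=w^\top\Gamma_1(\sigma)w$.

*Stable convergence.* Set $\xi_m=0$ off $\Omega_n$, and take unconditional expectations from here on. The variables
$$\mathcal E_m=\exp\sum_{k\le m}(i\xi_k+V_k/2)$$
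are uniformly bounded, and
$$\mathcal E_m-\mathcal E_{m-1}=\mathcal E_{m-1}\Big(i\xi_m-\tfrac12(\xi_m^2-V_m)+O(|\xi_m|^3+V_m^{3/2})\Big).$$
The middle terms are martingale differences. By (11), they and the remainders have sums tending to zero in $L^1$. Hence
$$\mathcal E_\ell-1=i\sum\mathcal E_{m-1}\xi_m+o_{L^1}(1).$$

We claim that the sum on the right tends to zero weakly in $L^2$. Let $\xi'_m$ be $\xi_m$ with the noise variables in $Z^0$ integrated out.

First, $\sum\mathcal E_{m-1}(\xi_m-\xi'_m)$ is bounded in $L^2$. It is orthogonal to every square-integrable function of $\mathcal F_T$, $\Pi$ and the noise of the stages before $n$. These subspaces increase with $n$, and their closed union contains all the sums. So this part tends weakly to zero.

Second, $\xi'_m$ is a centred quadratic form in the Brownian increments of block $m$. By Itô's formula,
$$\sum\mathcal E_{m-1}\xi'_m=\int_0^T y^n_t\,dW_t,$$
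where $y^n$ is predictable and bounded in $L^2(dt\otimes P)$, and $E_my^n_t=0$ on block $m$. Test $y^n$ against $U1_{(s,t]}$, with $U$ bounded and $\mathcal G_s$-measurable. Only the block containing $s$ contributes, and it contributes $O(\sqrt h)$. Such processes span a dense subspace of the predictable $L^2$ processes, so $y^n\to0$ weakly. The Itô integral is a bounded linear map, which proves the claim.

Therefore $E[U(\mathcal E_\ell-1)]\to0$ for every bounded random variable $U$. Replace $U$ by $Ue^{-V/2}$ and use $\sum V_m\to V$ on $\Omega_n$. This gives
$$E\big[U1_{\Omega_n}\big(e^{i\sum\xi_m}-e^{-V/2}\big)\big]\to0 .$$
Since $P(\Omega_n^c)$ can be made arbitrarily small, the lemma follows. ∎

## 7. Proofs of the theorems

**Proof of the Main Theorem.** Part (i) follows by comparing (8) at $\check\sigma_n$ and at a minimiser of $D$.

For (ii), part (i) and $\sup|\beta_n|=o_p(1)$ show that the interior point $\sigma_*$ minimises $D$. So $\partial D(\sigma_*)=0$. With probability tending to one, $\partial\check H_n(\check\sigma_n)=0$. Then (8) gives
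$$N^{1/4}(\partial D+\partial\beta_n)(\check\sigma_n)=\partial\mathbb M_n(\check\sigma_n)+o_p(1).$$
The function $D$ is $C^2$, and $\partial\beta_n$ has local Lipschitz constant $o_p(1)$. So the left side is the expression in (ii).

The field $\partial\mathbb M_n$ is $O_p(1)$ in $W^{1,p}(\Lambda)$. By Morrey's inequality, its Hölder norm of order $1-d/p$ on each compact subset of $\Lambda$ is $O_p(1)$. Choose random variables $\sigma^{(k)}\to\sigma_*$, each taking finitely many values in $\Lambda$. Then for every $\delta>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}P\big(|\partial\mathbb M_n(\check\sigma_n)-\partial\mathbb M_n(\sigma^{(k)})|>\delta\big)=0 .$$
Lemma 6, applied on each event $\{\sigma^{(k)}=\sigma\}$, gives $\partial\mathbb M_n(\sigma^{(k)})\to\Gamma_1(\sigma^{(k)})^{1/2}\mathcal N$ stably. Since $\Gamma_1$ is continuous, letting $k\to\infty$ proves (ii).

The final assertions follow because $|\beta_n|+|\partial\beta_n|\le ch\sum|E_m\bar\eta_m|$. ∎

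**Proof of the Complement.** In $\dot H_n$, replacing the nuisance parameters as in Step 1 costs $o_p(N^{-1/4})$. By (5), Lemma 4 with $A_m=u\phi u^\top$, and (10),
$$\dot H_n=-D-\beta_n+O_p(h\sqrt\ell)+o_p(N^{-1/4})=-D+O_p(\ell^{-1/2})$$
uniformly. This proves the claim for $\dot\sigma_n$.

For $\hat\sigma_n$, note that Lemmas 1–4 hold under (H1)–(H3). Up to $c_n$, the function $-2H_n$ is the sum over $m$ of
$$Z^\top\mathsf A(B,\hat v)Z+\log\det S(B,\hat v),\qquad B=\Sigma_m(\sigma).$$
Replacing $\hat v$ by $v^*$ in the quadratic terms costs $O_p(1)$ in total, as in Step 1. Up to a term free of $B$, each quadratic term is then
$$Q_m[\mathsf A]+\operatorname{tr}(F(C_m-B))=Q_m[\mathsf A]+\lambda\operatorname{tr}(\phi(C_m-B))+o(\lambda).$$

The derivative of $\log\det S$ in the direction $P$ is $\operatorname{tr}(FP)$. That of $2\operatorname{tr}(\phi B)=\operatorname{tr}\big((\alpha^{1/2}B\alpha^{1/2})^{1/2}\big)$ is $\operatorname{tr}(\phi P)$. By Lemma 1, the determinant term is therefore $2\lambda\operatorname{tr}(\phi B)+o_p(\lambda)$, uniformly in $m$ and up to a term free of $B$.

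By Lemma 4 and convergence of Riemann sums,
$$N^{-1/2}H_n=c_n-h\sum f(\alpha_{s_{m-1}},\Sigma_m,C_m)+o_p(1)=c_n-D+o_p(1)$$
uniformly. The claim follows. ∎

## 8. Comparison with the statement in [O]

### The hypotheses

I use the following readings of [O].

- As in [O18], $X$ is adapted, the noise is independent across stages, and the standing lower bound on $\ell$ is $N^{1/3+\tau}$.
- The weight $g$, which [O] takes from [JLMPV], has the regularity required there.
- Local boundedness of $\mu$ has its usual meaning.
- The compactness in (H2) is implicit in the localisation of [O]. It follows from [A1] if $X$ is continuous or $\mathcal O$ is the whole space.
- The exponent condition on $\ell$ in [B2] holds for some $\epsilon>0$, and $\mathcal N$ has dimension $d$.

With these readings, (H1)–(H5) are contained in the corresponding conditions of [O], except for the bounds on $\Delta$. We now derive those. Ogihara counts the sampling intervals contained in an interval, and this differs from the number of sampling times by at most one.

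Condition [B2] gives $\|n_{m,j}(t)-Na^j_{s_{m-1}}t\|_{L^q}\le c_q\sqrt{Nh}$ for every $q$, unconditionally. Apply Markov's inequality and a union bound on a grid of mesh $1/N$, and use monotonicity between grid points. This gives the bound in (H4), and hence the one in (H3).

Condition [A2] is needed only for consistency. Put $\theta=N^{1/2-\kappa}/(Nh)$. For some $\zeta\in(0,1/2)$, [A2] bounds the counting errors on disjoint cells of length $\asymp N^{\zeta-1}$ uniformly by $o_p(N^\zeta\theta)$. It also bounds the oscillation of $a$ on a block by $o_p(\theta)$.

Necessarily $N^\zeta\theta\to\infty$. Otherwise, along a subsequence, lengthening the first cell by $x/N$ would change an integer count by $xa_0^j+o_p(1)$ for every $x>0$, which is impossible. So the error of one per cell is absorbed. Summing over the cells of a block gives $\Delta=O_p(N^{1/2-\kappa}+N^\zeta)$, which is (H3).

### The term $\beta_n$ cannot be omitted

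Condition [A1].5 bounds only the size of $\bar\eta_m$, and it allows $\eta\equiv\ell^{-1/2}$. Take this $\eta$, with $\gamma=d=1$, $Y=W$, $X\equiv0$, equidistant sampling and Gaussian $\epsilon$. For even $q$, let
$$\Sigma=2+\sigma^q-x\sigma,\qquad\mathcal O=\Lambda=(-1,1).$$
With $\hat v=v^*$ and admissible $\ell$, conditions [B1], [B2] and [V] hold.

The contrast $\check H_n$ depends on $\sigma$ only through $B=2+\sigma^q-\ell^{-1/2}\sigma$. Apply Proposition 5 to the model with parameter $B\in(3/2,4)$, for which $\beta_n=0$ and $D'\ge c>0$. It shows that $\check H_n$ is strictly decreasing in $B$ with probability tending to one. On that event,
$$\check\sigma_n=(\ell^{-1/2}/q)^{1/(q-1)}.$$

For $q=2$, condition [C] holds with $\sigma_*=0$, but $N^{1/4}\check\sigma_n\to\infty$. For large $q$,
$$N^{1/4}(D(\check\sigma_n)-\min D)\asymp N^{1/4}\ell^{-q/(2q-2)}\to\infty .$$
So Theorems 3.2 and 3.4 of [O] both need a centring condition or a bias term.

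### The variance in closed form

In (1), put
$$\mathcal D=\alpha^{1/2}B\alpha^{1/2},\qquad P=\alpha^{1/2}\dot B\alpha^{1/2},\qquad U=\alpha^{1/2}(C_t-B)\alpha^{1/2},\qquad \Theta=\mathcal D^{-1/2}.$$
The integrand becomes $\operatorname{tr}[(P\tilde R+P\tilde RU\tilde R)^2]$, where $\tilde R=(\omega^2+\mathcal D)^{-1}$. In a basis where $\mathcal D=\operatorname{diag}(x_i^2)$ with $x_i>0$, define $\varphi(A)_{ij}=A_{ij}/(x_i+x_j)$.

With cyclic indices and $r=2,3,4$, partial fractions give
$$\frac1\pi\int_{\mathbb R}\prod_{i=1}^r\frac{x_i+x_{i+1}}{\omega^2+x_i^2}\,d\omega=\frac{x_1+\dots+x_r}{x_1\cdots x_r}+1_{\{r=4\}}\Big(\frac1{x_1x_3(x_1+x_3)}+\frac1{x_2x_4(x_2+x_4)}\Big).$$
Expanding the square yields $w^\top\Gamma_1w=\frac12\int_0^T(\mathfrak K_0+\mathfrak K_1+\mathfrak K_2)\,dt$, where
$$\begin{aligned}
\mathfrak K_0&=\operatorname{tr}\big(\Theta\varphi(P)^2\big),\\
\mathfrak K_1&=\operatorname{tr}\big(\Theta\varphi(P)^2\Theta\varphi(U)\big)+\operatorname{tr}\big((\varphi(P)\Theta)^2U\Theta\big),\\
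\mathfrak K_2&=\operatorname{tr}\big(U\Theta\varphi(P)\Theta\varphi(U)\Theta\varphi(P)\Theta\big)+2\operatorname{tr}\big(\varphi(\varphi(P)\varphi(U))^2\Theta\big).
\end{aligned}$$

This is the formula of [O], except that the last factor 2 is missing there. As a check, take scalars $\mathcal D=P=U=1$. Then $\mathfrak K_2$ must equal $\frac1{2\pi}\int_{\mathbb R}(1+\omega^2)^{-4}d\omega=10/64$. The formula above gives $10/64$, and the printed one gives $9/64$.

## References

[BHMR] M. Bibinger, N. Hautsch, P. Malec and M. Reiß, Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency, *Ann. Statist.* 42 (2014).

[GJ] A. Gloter and J. Jacod, Diffusions with measurement errors I, II, *ESAIM Probab. Stat.* 5 (2001).

[H] S. Holtz, Asymptotic efficiency for covariance estimation under noise and asynchronicity, arXiv:1809.02360.

[J] J. Jacod, On continuous conditional Gaussian martingales and stable convergence in law, *Séminaire de Probabilités XXXI* (1997).

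[JLMPV] J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter, Microstructure noise in the continuous case: the pre-averaging approach, *Stochastic Process. Appl.* 119 (2009), 2249–2276.

[O] T. Ogihara, Misspecified diffusion models with high-frequency observations and an application to neural networks, arXiv:1912.11832.

[O18] T. Ogihara, Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise, *Bernoulli* 24 (2018); arXiv:1412.8173.

[P] I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994), 1679–1706.

[R] M. Reiß, Asymptotic equivalence for inference on the volatility from noisy observations, *Ann. Statist.* 39 (2011).
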